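\documentclass{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\topic}[1]{\par\medskip\refstepcounter{theorem}%
  \noindent\textbf{\thetheorem. #1.}}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\qq}{\mathfrak q}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\len}{length}

\begin{document}

\title[Collisions of singularities of foliations]
{Collisions of singularities of one dimensional foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find in closed form the generating function for the degrees of the
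loci of foliations having any number of singular points with prescribed
Milnor numbers, on any smooth projective surface and for sufficiently
ample normal bundle. For foliations of degree $d$ in $\PP^2$ the formula
holds in codimension at most $2d$. It fails for every type of collision
in codimension $2d+1$, where we determine the exact correction.
\end{abstract}

\maketitle

\section*{Introduction}

A general holomorphic foliation of degree $d$ in $\PP^2$ has
$n=d^2+d+1$ distinct singular points. As the foliation moves in its
parameter space $\PP^N$, $N=d^2+4d+2$, these points run into each other,
and the patterns in which they do so stratify the discriminant. For
divisors moving in a linear system on a curve, the degrees of the
corresponding strata are given by the classical formula of
de Jonqui\`eres, cf.\ \cite{Va}. Our aim is to prove such a formula for
foliations on surfaces.

A \emph{type} is an unordered list $\lambda=(\mu_1,\dots,\mu_r)$ of
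integers $\mu_i\ge2$. Let $\Sigma_\lambda$ be the locus of foliations
with isolated singularities whose degenerate singular points have Milnor
numbers exactly $\mu_1,\dots,\mu_r$. Its expected codimension is
$k=\sum(\mu_i-1)$.

Ferrer and Vainsencher \cite{FV} computed the degrees of several loci of
foliations with one degenerate singular point. They proposed two further
problems: to develop the enumerative geometry of collisions in the
singular scheme, and to find generating functions for foliations like
those known for nodal curves. We treat the two together. Let $S$ be a
surface with canonical class $K$ and Euler class $e$, and let $c_1,c_2$
be the Chern classes of $\Omega^1_S\otimes L$, where $L$ is the normal
bundle of the foliations. For $L$ sufficiently ample, the degree of
$\Sigma_\lambda$ is the coefficient of $x_{\mu_1}\cdots x_{\mu_r}$ in
\[
R^{-c_2}\;
\sigma(-1)^{\frac{4c_2-c_1^2}2+\frac{K^2-e}8}\;
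\sigma(1)^{\frac{5K^2-e}{24}}\;
G^{\frac{c_1K-K^2}2}\;H^{-\frac{K^2}2}
\]
(Theorem \ref{main}). Here $R$ is the root of an explicit equation,
$\sigma(z)$ is an explicit series in $R$, $z^{\pm1}$ and the $x_j$, and
$G,H$ are the two constants that Szeg\H o's limit theorem attaches to
the symbol $\sigma$. The result holds for the zeros of sections of any
sufficiently positive bundle of rank two.

In $\PP^2$ we find the exact threshold. The formula gives the degree
whenever $k\le2d$. For $k=2d+1$ it is wrong for every $\lambda$, and we
compute the difference (Theorem \ref{plane}). For instance, if
$\delta\le2d$, the foliations with $\delta$ double singular points form
a locus of degree
\[
2^\delta\,[q^\delta]\ (1-q)^{10}(1+q)^{11}
(1-q+q^2)^{N-\delta}(1-4q+q^2)^{2\delta-n-1},
\]
where $[q^\delta]$ denotes the coefficient of $q^\delta$.

The model for these questions is the enumeration of nodal curves; see
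G\"ottsche \cite{Go}, Kleiman and Piene \cite{KP}, Tzeng \cite{Tz},
Kool, Shende and Thomas \cite{KST}, and, for the range of validity in
the plane, Kleiman and Shende \cite{KS}. The exponential shape of such
series belongs to the general theory of multisingularities of Kazarian
\cite{Ka}, who also computed the terms of low codimension; see also
\cite{Oh,Re}. That theory does not give the series themselves. The
discriminant $\Sigma_{(2)}$ in the plane is a case of the
eigendiscriminant of Abo, Seigal and Sturmfels \cite{ASS}.

As in \cite{Go}, we first express the degrees as integrals on Hilbert
schemes of points. The integrands are Chern classes of tautological
bundles. Lehn \cite{Le} determined these classes for line bundles and
gave an algorithm in any rank, which Boissi\`ere and Nieper-Wi\ss kirchen
\cite{BN} used to tabulate the first terms in rank two. We show that
Lehn's relations turn our problem into the Virasoro constraints for
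bipartite maps, cf.\ Bonzom, Chapuy and Do\l\c{e}ga \cite{BCD}. Solving
such constraints order by order is a technique from matrix models, where
expressions for the relevant orders are known in other forms
\cite{AKM,CE,BEMN}. We give a complete algebraic derivation of the form
needed here.

\section{The collision loci}

\topic{Singularities}\label{sing}
Let $S$ be a smooth connected complex projective surface, with canonical
class $K$ and Euler class $e=c_2(S)$. The space of foliations with
normal bundle $L$ is $\PP(H^0(\Omega^1_S\otimes L))$; as in \cite{FV},
it includes the forms that vanish along a curve. Until \S\ref{secplane}
we work with an arbitrary bundle $E$ of rank two, and write
\[
V=H^0(E),\qquad c=c(E)=1+c_1+c_2 .
\]

Let $\omega\in V$ have finite zero scheme $Z=Z(\omega)$. The length
$\mu_p$ of the component $Z_p$ at a point $p$ is the \emph{Milnor
number}. We call $p$ \emph{curvilinear} if the linear part of $\omega$
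at $p$ is nonzero. In that case $\omega=(v,u^\mu)$ in suitable analytic
coordinates $u,v$ and a suitable frame, with $\mu=\mu_p$. Hence
\[
T^1_p:=\operatorname{coker}\bigl(d\omega:T_S|_{Z_p}\to E|_{Z_p}\bigr)
\simeq\C[u]/(u^{\mu-1}),
\]
and a section $\omega'=(a,b)$ maps to $b(u,0)$.

Consider the zero scheme of $\omega+\varepsilon\omega'$ near $p$, where
$\varepsilon^2=0$. The characteristic polynomial of $u$ on its
coordinate ring is $u^\mu+\varepsilon b(u,0)$, with $b(u,0)$ reduced
modulo $u^\mu$. Along a smooth family of sections in which $p$ does not
split, this polynomial is a $\mu$th power. Thus the tangent vectors to
such a family map to zero in $T^1_p$.

\topic{Hilbert schemes}
For a type $\lambda=(\mu_1,\dots,\mu_r)$ put
\[
m=\textstyle\sum\mu_i,\qquad k=m-r,\qquad
x_\lambda=x_{\mu_1}\cdots x_{\mu_r},
\]
and let $\Aut\lambda$ be the group of permutations of equal parts. Let
$\Sigma_\lambda\subset\PP(V)$ consist of the sections with finite zero
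scheme whose multiple zeros have Milnor numbers exactly
$\mu_1,\dots,\mu_r$. Its degree is that of its closure, and is zero if
the locus is empty.

By Brian\c con's theorem \cite{Br}, the subschemes of length $\mu$ of
$S$ supported at a single variable point form an irreducible variety of
dimension $\mu+1$. The curvilinear ones form a smooth dense open subset.
Let $X_\lambda\subset S^{[m]}$ be the closure of the set of subschemes
with cycle $\sum\mu_ip_i$, the $p_i$ being distinct. It has dimension
$m+r$. Let $E^{[m]}$ be the bundle of rank $2m$ with fiber $H^0(E|_\xi)$
at $\xi\in S^{[m]}$, and set
\[
T_\lambda=\int_{X_\lambda}c_{m+r}(E^{[m]}),\qquad T_\emptyset=1 .
\]
Restriction defines a section $\ev$ of $\OO(1)\boxtimes E^{[m]}$ on
$\PP(V)\times S^{[m]}$, vanishing where $\xi\subset Z(\omega)$. If
$\PP^k\subset\PP(V)$ is a linear subspace, then $\PP^k\times X_\lambda$
has dimension $2m$ and
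\begin{equation}\label{top}
\int_{\PP^k\times X_\lambda}c_{2m}(\OO(1)\boxtimes E^{[m]})=T_\lambda .
\end{equation}

To compare $T_\lambda$ with $\deg\Sigma_\lambda$ we use the following
condition. It involves only subschemes of actual zero schemes, which is
what will give the exact range in the plane.
\begin{quote}
$(I_k)$\quad If $\omega\in V$ has finite zero scheme and
$\xi\subset Z(\omega)$ has length at most $k+3$, then
$V\to H^0(E|_\xi)$ is surjective.
\end{quote}
Give a zero $p$ the \emph{weight} $\mu_p-1$ if it is curvilinear, and
$\mu_p$ otherwise. The weight of a section with finite zero scheme is
the sum of the weights of its zeros.

\begin{lemma}\label{weight}
Assume $(I_k)$ and let $j\le k+1$. The sections with finite zero scheme
and weight at least $j$ form a set of codimension at least $j$ in $V$.
\end{lemma}

\begin{proof}
Let $Q$ be an irreducible locally closed subset of this constructible
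set. We may replace $Q$ by a smooth variety \'etale over a dense open
subset. Thus we assume that the multiple zeros $p_i$ depend regularly on
the point of $Q$, with constant Milnor numbers and weights.

Choose integers $w_i$ between $0$ and the weight of $p_i$, with
$w_i\ne1,2$ if $p_i$ is not curvilinear, such that
$j\le\sum w_i\le j+2$. This is possible because the sum can be raised
from $0$ to the total weight in steps of at most three. Choose subschemes
$\xi_i\subset Z_{p_i}$ of length $w_i$. If $p_i$ is not curvilinear and
$w_i>0$, take $\xi_i$ containing the first infinitesimal neighborhood of
$p_i$. After replacing $Q$ once more, the $\xi_i$ form flat families.

Let $w'$ and $w''$ be the sums of the $w_i$ over the curvilinear and the
other points, respectively. Punctual subschemes of length $w$ that are
not curvilinear depend on at most $w$ parameters. So the tangent space
to $Q$ at a general point has a subspace of codimension at most $w''$
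along which the $\xi_i$ at the non-curvilinear points are constant to
first order. A vector $\omega'\in V$ in this subspace vanishes on those
$\xi_i$, which amounts to $2w''$ linear conditions.

At a curvilinear point $p_i$, the vector $\omega'$ maps to zero in
$T^1_{p_i}$ by \ref{sing}. Hence it maps to zero in
$T^1_{p_i}|_{\xi_i}$, a quotient of $E|_{\xi_i}$ of length $w_i$. This
gives $w'$ further conditions. All these conditions are independent by
$(I_k)$. Therefore $\dim Q-w''\le\dim V-2w''-w'$, and $Q$ has
codimension at least $w'+w''\ge j$.
\end{proof}

\begin{proposition}\label{enum}
Assume $(I_k)$ and $\dim\PP(V)\ge k$.
\begin{itemize}
\item[(i)] $\Sigma_\lambda$ is empty or of pure codimension $k$. A
general member of each component has only curvilinear zeros.
\item[(ii)] Let $\PP^k\subset\PP(V)$ be general. Over the sections with
finite zero scheme, the zero scheme of $\ev$ in $\PP^k\times X_\lambda$
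consists of $\deg\Sigma_\lambda$ reduced points in the smooth locus.
\item[(iii)] If the sections vanishing along a curve have codimension
greater than $k$, then $\deg\Sigma_\lambda=T_\lambda$.
\end{itemize}
All the hypotheses hold if $E$ is $(k+2)$-very ample, that is, if
$V\to H^0(E|_\xi)$ is surjective for every $\xi$ of length at most
$k+3$.
\end{proposition}

\begin{proof}
The locus $\Sigma_\lambda$ is the inverse image, under
$\omega\mapsto Z(\omega)$, of a stratum of codimension $k$ in the smooth
variety $S^{[c_2]}$. So its components have codimension at most $k$.
Lemma \ref{weight} with $j=k$ and $j=k+1$ gives (i).

By the same lemma, every section in a general $\PP^k$ with finite zero
scheme has weight at most $k$. Let $\omega$ be any section of weight at
most $k$, and let $\xi\in X_\lambda$ be contained in $Z(\omega)$. Since
$\xi$ has length $m$ and at most $r$ points in its support,
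$\sum_p(\mu_p-1)\ge m-r=k$. Equality must hold. It follows that all
zeros are curvilinear, that $\xi$ is the union of the multiple
components of $Z(\omega)$, and that $\omega\in\Sigma_\lambda$.

At such a pair $X_\lambda$ is smooth. Moving $\xi$ by local vector
fields shows that the image of the derivative of $\ev$ on
$\PP(V)\times X_\lambda$ contains $d\omega(T_S|_\xi)$. The quotient of
$H^0(E|_\xi)$ by this subspace is $\bigoplus T^1_p$. It is a quotient of
$E|_{\xi'}$ for a subscheme $\xi'\subset\xi$ of length $k$, so $V$ maps
onto it. Hence $\ev$ is transverse to the zero section at these pairs.
They form a smooth scheme mapping bijectively to a dense open subset of
$\Sigma_\lambda$. Bertini's theorem now gives (ii), and (iii) follows
from \eqref{top}.

Finally, let $E$ be $(k+2)$-very ample. Then $(I_k)$ and the bound on
$\dim\PP(V)$ are clear. A section vanishing on a curve vanishes on a
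punctual subscheme of length $k+2$. These subschemes depend on $k+3$
parameters and each imposes $2k+4$ conditions. So such sections have
codimension at least $k+1$.
\end{proof}

\section{A recursion for the degrees}

In this section and the next we use variables $x_1,x_2,\dots$, where
$x_j$ has weight $j$. The variable $x_1$ is auxiliary. We write
$\partial_a=\partial/\partial x_a$, $F_a=\partial_aF$ and
$F_{ab}=\partial_a\partial_bF$, with $F_0=0$. The indices $a,b$ are
always positive.

\begin{lemma}\label{virasoro}
Regard $c_1,c_2,K,e$ as indeterminates. There is a unique series
$F\in\Q[c_1,c_2,K,e][[x_1,x_2,\dots]]$ with $F(0)=0$ such that, for all
$i\ge0$,
\begin{equation}\label{rec}
F_{i+1}+\sum_{j\ge1}jx_jF_{i+j}
=\delta_{i,0}\,c+(2+c_1+iK)F_i+\sum_{a+b=i}(F_aF_b+eF_{ab}).
\end{equation}
\end{lemma}

\begin{proof}
We deduce the equations from their weighted sum, as is done in
\cite{BCD}. Multiply \eqref{rec} by $(i+1)x_{i+1}$ and add over $i$. The
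resulting equation expresses $h$ times the part of weight $h$ of $F$
through the parts of smaller weight. So it has a unique solution $F$
with $F(0)=0$.

Invert $e$ and put $\cL_i=A_i-B_i$, where
\[
A_i=\partial_{i+1}+\sum_jjx_j\partial_{i+j},\qquad
B_i=(2+c_1+iK)\partial_i+e\sum_{a+b=i}\partial_a\partial_b\quad(i\ge1),
\]
and $B_0=c/e$. Equation \eqref{rec} says that $w_i:=\cL_i\exp(F/e)$
vanishes. So far we know that $\sum(i+1)x_{i+1}w_i=0$.

From $[\partial_a,A_j]=a\partial_{a+j}$ we get
\[
[A_i,A_j]=(i-j)A_{i+j},\qquad [B_i,A_j]-[B_j,A_i]=(i-j)B_{i+j}.
\]
For the second order terms one uses the identity
$(a-j)_++(b-j)_+-(a-i)_+-(b-i)_+=i-j$, valid for $a+b=i+j$, where
$t_+=\max(t,0)$. Hence $\cL_iw_j-\cL_jw_i=(i-j)w_{i+j}$.

Suppose some $w_i$ is nonzero. Let $h\ge1$ be minimal such that the
part $\bar w_i$ of weight $h-i-1$ of $w_i$ is nonzero for some $i$. The
operator $\cL_i-\partial_{i+1}$ lowers weights by $i$. So the part of
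weight $h-i-j-2$ of the last relation reads
$\partial_{i+1}\bar w_j=\partial_{j+1}\bar w_i$. Applying
$\partial_{j+1}$ to $\sum(i+1)x_{i+1}\bar w_i=0$ and using Euler's
formula, we find $h\bar w_j=0$ for all $j$, a contradiction.
\end{proof}

\topic{The operators of Nakajima and Lehn}
We follow the conventions of \cite{Le}. On
$\bigoplus_mH^*(S^{[m]},\Q)$ there are operators $\qq_i(\alpha)$, for
$i\in\mathbb Z$ and $\alpha\in H^*(S,\Q)$, with $\qq_0=0$. For $i>0$ the
operator $\qq_i(\alpha)$ adds a punctual subscheme of length $i$ along
$\alpha$. In particular, if $\mathbf1$ is the unit of $H^0(S^{[0]})$,
\[
\qq_{\mu_1}(1)\cdots\qq_{\mu_r}(1)\mathbf1=|\Aut\lambda|\,[X_\lambda].
\]
The adjoint of $\qq_i(\alpha)$ for the intersection pairing is
$(-1)^i\qq_{-i}(\alpha)$, and the supercommutators are
\cite{Na,Le}
\[
[\qq_i(\alpha),\qq_j(\beta)]=i\,\delta_{i+j,0}\int_S\alpha\beta .
\]
The symbol $\qq_{i_1}\cdots\qq_{i_l}(\alpha)$ means that the operators
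are evaluated on the K\"unneth components of the push-forward of
$\alpha$ by the diagonal $S\to S^l$. A prime denotes the commutator
$\mathfrak f'=[\mathfrak d,\mathfrak f]$, where $\mathfrak d$ is
multiplication by $c_1(\OO^{[m]})$. We need two theorems of Lehn
\cite[Theorems 3.10 and 4.2]{Le}:
\begin{gather}
\qq_i'(\alpha)=\frac i2\sum_{\nu\in\mathbb Z}\qq_\nu\qq_{i-\nu}(\alpha)
+\frac{i(|i|-1)}2\,\qq_i(K\alpha)\qquad(i\ne0),\label{lehn1}\\
\sum_mc(E^{[m]})=\exp(\mathfrak C)\mathbf1,\qquad
\mathfrak C=\qq_1(c)+\qq_1'(2+c_1)+\qq_1''(1).\label{lehn2}
\end{gather}

\begin{proposition}\label{expF}
We have
$\displaystyle\sum_\lambda T_\lambda x_\lambda=\exp\int_SF\big|_{x_1=0}$.
\end{proposition}

\begin{proof}
Since $\mathfrak d$ is self-adjoint, the adjoint of $\mathfrak C$ is
$\mathfrak C^\dagger=-\qq_{-1}(c)+\qq'_{-1}(2+c_1)-\qq''_{-1}(1)$.
Formula \eqref{lehn1} gives
$\qq'_{-1}(\alpha)=-\sum_{a}\qq_a\qq_{-a-1}(\alpha)$. Apply it again to
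each factor and symmetrize in the two indices of equal sign. The result
is
\[
\qq''_{-1}(1)=\sum_{a,b}\bigl(\qq_a\qq_b\qq_{-a-b-1}
+\qq_{a+b-1}\qq_{-a}\qq_{-b}\bigr)(1)+\sum_aa\,\qq_a\qq_{-a-1}(K).
\]

For this proof, let $x_j$ be the general cohomology class
$\sum_\alpha x_{j,\alpha}\alpha$. Here $\alpha$ runs over a homogeneous
basis of $H^*(S,\Q)$, and the $x_{j,\alpha}$ are supercommuting
variables of weight $j$ with the parity of $\alpha$. Put
\[
\mathbf v=\exp\Bigl(\sum_{j\ge1}\qq_j(x_j)\Bigr)\mathbf1,\qquad
\cZ=\bigl(\exp(\mathfrak C)\mathbf1,\mathbf v\bigr).
\]
For $j>0$, the operator $\qq_{-j}(\alpha)$ multiplies $\mathbf v$ by
$-j\int\alpha x_j$, and $\qq_j(\alpha)$ differentiates $\mathbf v$ with
respect to $x_j$ in the direction $\alpha$. Thus $\mathfrak C^\dagger$
acts on $\mathbf v$ as the differential operator
\begin{multline*}
\mathcal D=\int_Scx_1
+\sum_a(a+1)\,\qq_a\bigl((2+c_1+aK)x_{a+1}\bigr)\\
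+\sum_{a,b}(a+b+1)\,\qq_a\qq_b(x_{a+b+1})
-\sum_{a,b}ab\,\qq_{a+b-1}(x_ax_b),
\end{multline*}
in which the displayed $x_j$ are coefficients and are not
differentiated. This operator raises weights by one. The parts $\cZ_h$
of weight $h$ of $\cZ$ are therefore determined by $\cZ_0=1$ and
$h\cZ_h=\mathcal D\cZ_{h-1}$.

Now apply the same derivatives to $\exp\int_SF$. The derivative
$\qq_a(\alpha)$ multiplies it by $\int\alpha F_a$. The derivative
$\qq_a\qq_b(\alpha)$ multiplies it by $\int\alpha(F_aF_b+eF_{ab})$,
because the self-intersection of the diagonal is $e$. So the weighted
sum of the equations \eqref{rec}, integrated over $S$, shows that
$\exp\int_SF$ satisfies the same recursion as $\cZ$. The two series are
equal. Take $x_1=0$ and $x_j\in H^0(S)$ for $j\ge2$. Then
$\mathbf v=\sum[X_\lambda]x_\lambda$, and \eqref{lehn2} gives the
assertion.
\end{proof}

\section{The generating function}

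\topic{The symbol}\label{symbol}
Let $U(y)=y+\sum_{j\ge1}jx_jy^j$, and let $R=1+\cdots$ be the power
series defined by
\begin{equation}\label{R}
R+\sum_{j\ge1}j\binom{2j-1}{j}x_jR^j=1 .
\end{equation}
Substitute $y=R(z+2+z^{-1})$. Equation \eqref{R} says that the constant
term of $U$ in $z$ is $2$, so that
\[
U=2+\sum_{i\ge1}U_i(z^i+z^{-i}),\qquad
U_i=\delta_{i,1}R+\sum_{j\ge i}j\binom{2j}{j+i}x_jR^j .
\]
Define the \emph{symbol} $\sigma$ and the series $s_j$ by
\[
\sigma(z)=\sum_{i\ge1}U_i\,\frac{z^i-z^{-i}}{z-z^{-1}},\qquad
\log\sigma(z)=s_0+\sum_{j\ge1}s_j(z^j+z^{-j}).
\]
This makes sense because $\sigma=1$ when all the $x_j$ vanish. Finally,
put
\[
G=\exp s_0,\qquad H=\exp\sum_{j\ge1}js_j^2 .
\]

\begin{theorem}\label{main}
For every bundle $E$ of rank two on $S$ we have, setting $x_1=0$,
\begin{equation}\label{formula}
\sum_\lambda T_\lambda x_\lambda=
R^{-c_2}\;
\sigma(-1)^{\frac{4c_2-c_1^2}2+\frac{K^2-e}8}\;
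\sigma(1)^{\frac{5K^2-e}{24}}\;
G^{\frac{c_1K-K^2}2}\;H^{-\frac{K^2}2}.
\end{equation}
If $E$ is $(k+2)$-very ample, then $T_\lambda$ is the degree of
$\Sigma_\lambda$.
\end{theorem}

The second assertion is Proposition \ref{enum}. For the first, give
$c_1,K$ degree one and $c_2,e$ degree two, and let $F^{(2)}$ be the part
of degree two of $F$. By Proposition \ref{expF}, it suffices to show
that $F^{(2)}$ is the logarithm of the right hand side of
\eqref{formula}. We do this in \ref{loop}--\ref{two}, keeping the
variable $x_1$.

\topic{The loop equation}\label{loop}
We work with power series in the $x_j$ whose coefficients are Laurent
series in $1/y$, or equivalently in $1/z$. Let $\cP$ be the subring of
those whose coefficients are polynomials in $y$, or equivalently Laurent
polynomials invariant under $z\mapsto1/z$. Write $f\equiv g$ if
$f-g\in y\cP$. Let $[f]$ be the coefficient of $y^0$ in $f$, and let
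$\theta=y\,\partial/\partial y$. Put
\begin{gather*}
\kappa=\frac{z+1}{z-1}=\Bigl(1-\frac{4R}y\Bigr)^{-1/2},\qquad
\eta=\frac{\kappa^2+1}2=\frac{y-2R}{y-4R},\qquad
\tau=\frac R\sigma,\\
Y=-(z-z^{-1})\sigma=-\frac y{\kappa\tau},\qquad
\Lambda=\frac{\theta Y}Y=\eta-\frac{\theta\tau}\tau .
\end{gather*}
Since $\tau$ is a unit of $\cP$, we have $Yf\equiv0$ if and only if
$f\in\kappa\cP$. Since $dy/y=dz/(\kappa z)$, we have
$\theta=\kappa z\,\partial/\partial z$, and $[\kappa f]$ is the
coefficient of $z^0$ in $f$. Let $\tau_+$ and $\tau'$ be the values of
$\tau$ and $\theta\tau$ at $z=1$, where $y=4R$. Let $\tau_-$ be the
value of $\tau$ at $z=-1$, where $y=0$.

Set $W=\sum_aF_ay^{-a}$ and $J=\sum_{a,b}F_{ab}y^{-a-b}$. The equations
\eqref{rec} are equivalent to
\begin{equation}\label{loopeq}
W^2+(2+c_1-U)W+c-K\theta W+eJ\equiv0 .
\end{equation}
We denote by $W_i$ and $J_i$ the parts of degree $i$ of $W$ and $J$.

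\topic{Degree zero}
We claim that
\[
W_0=\sum_{i\ge1}U_iz^{-i}=\frac{U+Y}2-1 .
\]
Indeed, this series is $O(1/y)$. It satisfies the degree zero part of
\eqref{loopeq}, because
\[
(W_0+1)^2-UW_0=\frac{Y^2-U^2}4+U\equiv0,\qquad
Y^2=\frac{y(y-4R)}{\tau^2}.
\]
That equation has only one solution which is $O(1/y)$, since in degree
zero \eqref{rec} determines the coefficients of $W$ by induction, first
on the weight and then on $i$.

Differentiate the equation with respect to $x_b$, keeping $y$ fixed. We
get $Y\partial_bW_0\equiv by^bW_0\equiv\frac b2y^bY$, and so
$\partial_bW_0-\frac b2y^b\in\kappa\cP$. If
$1/\kappa=\sum_{i\ge0}g_iy^{-i}$, this forces
\[
\partial_bW_0=\frac b2\,\kappa\sum_{i>b}g_iy^{b-i}.
\]
Consequently
\begin{equation}\label{J0}
J_0=\frac\kappa2\sum_i\binom i2g_iy^{-i}
=-\frac{R^2\kappa^4}{y^2}=-\frac{(\kappa^2-1)^2}{16}.
\end{equation}
For $b=1$ we also obtain
$\partial_1Y=2\partial_1W_0-y=-\kappa(y-2R)=\tau\eta Y$.

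Let $D$ be the derivative with respect to $x_1$ with $z$ fixed, so that
$D=\partial_1+(D\log R)\theta$. Then
$D\log\sigma=DY/Y=\tau\eta+(D\log R)\Lambda$. The left hand side has no
pole at $z=1$, whence $D\log R=-\tau_+$. Thus
\begin{equation}\label{Dsigma}
D\log\sigma=(\tau-\tau_+)\Lambda+\theta\tau .
\end{equation}
In the coordinate $w=\log(y/4R)$ at $y=4R$ we have
\begin{equation}\label{local}
\kappa^2=\frac1w+\frac12+O(w),\qquad\Lambda=\frac1{2w}+O(1),\qquad
\tau=\tau_++\tau'w+O(w^2).
\end{equation}
At $y=0$ we have $\kappa^2=0$, $\Lambda=\frac12$ and $\theta\tau=0$.
Evaluating \eqref{Dsigma} at these two points, we arrive at
\begin{equation}\label{Dlogs}
D\log R=-\tau_+,\qquad D\log\sigma(-1)=\frac{\tau_--\tau_+}2,\qquad
D\log\sigma(1)=\frac{3\tau'}2 .
\end{equation}

\topic{Degree one}
The part of degree one of \eqref{loopeq} is
\[
YW_1+c_1(W_0+1)-K\theta W_0\equiv0 .
\]
Put $\varphi=W_1+c_1/2$. As $W_0+1\equiv Y/2$, the equation becomes
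$Y(\varphi-K\Lambda/2)\equiv0$. Hence
\[
\varphi=\frac K2\Lambda+\kappa P\qquad\text{with }P\in\cP .
\]
Now $\varphi/\kappa=c_1/2+O(1/z)$, while
$\Lambda/\kappa=z\,\partial_zY/Y=1+\sum js_jz^j+O(1/z)$. Since $P$ is
invariant under $z\mapsto1/z$, we find
\begin{equation}\label{P}
P=\frac{c_1-K}2-\frac K2\sum_{j\ge1}js_j(z^j+z^{-j}).
\end{equation}

\topic{Degree two}\label{two}
The part of degree two of \eqref{loopeq} is $YW_2+\Psi\equiv0$, where
\[
\Psi=\varphi^2-K\theta\varphi+c_2-\frac{c_1^2}4+eJ_0 .
\]
Multiplying by $\tau/y$ gives $\tau\Psi/y-W_2/\kappa\in\cP$. Taking the
coefficient of $1/y$, we get $\partial_1F^{(2)}=[\tau\Psi]$. We have
$[\tau]=\tau_-$, $[\varphi^2]=c_1^2/4$ and $[\theta(\tau\varphi)]=0$.
Therefore
\begin{equation}\label{F2}
\partial_1F^{(2)}=c_2\tau_+
+\Bigl(c_2-\frac{c_1^2}4\Bigr)(\tau_--\tau_+)
+\bigl[(\tau-\tau_+)\varphi^2+K\varphi\,\theta\tau+e\tau J_0\bigr].
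\end{equation}

Substitute $\varphi=K\Lambda/2+\kappa P$ in the last bracket. By
\eqref{Dsigma}, the terms linear in $P$ add up to
$K\kappa P\,D\log\sigma$. Their contribution is the coefficient of $z^0$
in $KP\,D\log\sigma$, which by \eqref{P} equals
\[
\frac{c_1K-K^2}2\,D\log G-\frac{K^2}2\,D\log H .
\]
The remaining terms are
\[
f=(\tau-\tau_+)\Bigl(\frac{K^2}4\Lambda^2+\kappa^2P^2\Bigr)
+\frac{K^2}2\Lambda\,\theta\tau+e\tau J_0 .
\]
Written in the variable $t=y/R$, the coefficients of $f$ are rational
functions whose only finite pole is $t=4$. So
$[f]=f|_{t=0}+\Res_{w=0}f\,dw$. From \eqref{J0} and \eqref{local} we
have $J_0=-\frac1{16}(w^{-2}-w^{-1})+O(1)$, and we read off
\begin{align*}
f|_{t=0}&=\frac{K^2}{16}(\tau_--\tau_+)-\frac e{16}\tau_-,\\
\Res_{w=0}f\,dw&=\Bigl(\frac{K^2}{16}+\frac{K^2}4\Bigr)\tau'
-\frac e{16}(\tau'-\tau_+).
\end{align*}
Hence
\[
[f]=\frac{K^2-e}{16}(\tau_--\tau_+)+\frac{5K^2-e}{16}\,\tau'.
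\]
Let $\widetilde F$ be the logarithm of the right hand side of
\eqref{formula}. Comparing with \eqref{Dlogs}, we see that \eqref{F2}
says precisely $\partial_1F^{(2)}=\partial_1\widetilde F$.

Consider finally the vector field
$A_0=\partial_1+\sum jx_j\partial_j$. By \eqref{rec} with $i=0$, we have
$A_0F^{(2)}=c_2$. On the other hand $A_0U=\theta U$, so $A_0$ acts by
rescaling $y$. It follows that $A_0\log R=-1$ and $A_0\sigma(z)=0$,
whence $A_0\widetilde F=c_2$. The difference $F^{(2)}-\widetilde F$ is
thus killed by $A_0-\partial_1=\sum jx_j\partial_j$. Having no constant
term, it is zero. This completes the proof of Theorem \ref{main}.
\qed

\medskip
When all the collisions are double, the five factors can be
parameterized rationally. Write $2^\delta$ for the type with $\delta$
parts equal to two, and $\chi=\chi(\OO_S)$.

\begin{corollary}\label{double}
Put $x=\dfrac{q(1-q+q^2)}{2(1-4q+q^2)^2}$. Then
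\[
\sum_{\delta\ge0}T_{2^\delta}\,x^\delta=
\frac{(1-q+q^2)^{\chi(E)}\,(1-q)^{4c_2-c_1^2+K^2-3\chi}\,
(1+q)^{K^2-\chi}}{(1-4q+q^2)^{c_2}} .
\]
\end{corollary}

\begin{proof}
Keep only $x_2=x$ and put $a=2xR^2$. Then $R=1-3a$ and
$\sigma=1+a+a(z+z^{-1})$. Setting $a=q/(1-q+q^2)$ gives the stated value
of $x$, and
\begin{gather*}
\sigma=G(1+qz)(1+qz^{-1}),\qquad R=G(1-4q+q^2),\\
G=(1-q+q^2)^{-1},\qquad H=(1-q^2)^{-1}.
\end{gather*}
Substitute in \eqref{formula}, using $e=12\chi-K^2$ and
$\chi(E)=2\chi+\frac12(c_1^2-c_1K)-c_2$.
\end{proof}

\section{Foliations of the plane}\label{secplane}

Let $S=\PP^2$ and $E=\Omega^1_{\PP^2}(d+2)$, with $d\ge1$. Thus
\[
c_1=2d+1,\quad c_2=n=d^2+d+1,\quad K=-3,\quad e=3,\quad
\dim V=N+1=(d+1)(d+3).
\]
This bundle is only $d$-very ample, whereas we wish to reach subschemes
of length $4d+2$. The next lemma shows that subschemes of a singular
scheme behave much better than arbitrary ones. It is a statement of
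Cayley--Bacharach type; compare \cite{CO}.

\begin{lemma}\label{CB}
Let $\omega\in V$ have finite zero scheme $Z$, and let $\xi\subset Z$.
Then $V\to H^0(E|_\xi)$ is surjective if $\len\xi\le3d+2$ or if $d\le2$.
Hence $(I_k)$ holds for $k\le\max(3d-1,2d+1)$.
\end{lemma}

\begin{proof}
Tensoring the Koszul complex of $\omega$ by $E$ gives
\[
0\to\Omega^1_{\PP^2}(1-d)\to E^\vee\otimes E\to\mathcal I_Z\otimes E\to0 .
\]
As $E$ is simple, $h^0(\mathcal I_Z\otimes E)$ equals $1$ for $d\ge2$
and is at most $2$ for $d=1$. For $d=1,2$ it follows that the image of
$V$ in $H^0(E|_Z)$ has the full dimension $2n$.

Let $d\ge3$. The residue defines a pairing
\[
H^0(E|_Z)\times H^0(E(-3)|_Z)\to\C,\qquad
(\alpha,\beta)\mapsto\sum_p\Res_p\frac{\alpha\wedge\beta}{\omega}.
\]
It is perfect by local duality, and it vanishes on pairs of global
sections by the residue theorem \cite[Ch.~5]{GH}. The image of $V$ has
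dimension $d^2+4d+2$. The space $H^0(E(-3))$ has dimension $d^2-2d$, and
it injects in $H^0(E(-3)|_Z)$ because $h^0(\mathcal I_Z\otimes E)=1$.
These dimensions add up to $2n$, so the two images are each other's
annihilators.

Suppose a nonzero linear form on $H^0(E|_\xi)$ kills $V$. It is then
given by a nonzero $\beta\in H^0(E(-3))$ whose restriction to $Z$ is
annihilated by $\mathcal I_\xi$. Since $Z$ is Gorenstein, the
annihilator of $\mathcal I_\xi$ in $\OO_Z$ has the same length as $\xi$.
Therefore
\[
\len(Z\cap Z(\beta))\ge n-\len\xi .
\]
Write $\beta=f\beta'$, where $f$ is a form of degree $d-3-t$ and
$\beta'$ is a foliation of degree $t$ with isolated singularities,
$0\le t\le d-3$. The sheaf $\mathcal I_Z(d+1)$ is generated by the three
coefficients of $\omega$. So B\'ezout's theorem bounds the length of
$Z\cap Z(f)$ by $(d-3-t)(d+1)$. Thus
\begin{align*}
\len(Z\cap Z(\beta))&\le\len(Z\cap Z(f))+\len Z(\beta')\\
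&\le(d-3-t)(d+1)+t^2+t+1=n-(3d+3)-t(d-t).
\end{align*}
We conclude that $\len\xi\ge3d+3$.
\end{proof}

\begin{theorem}\label{plane}
Define polynomials $T_\lambda(d)$ by
\[
\sum_\lambda T_\lambda(d)\,x_\lambda=
R^{-(d^2+d+1)}\,\sigma(-1)^{9/4}\,\sigma(1)^{7/4}\,G^{-3(d+2)}\,H^{-9/2},
\]
with the notation of {\rm\ref{symbol}} and $x_1=0$. Let
$\lambda=(\mu_1,\dots,\mu_r)$ be a type with $k\le2d+1$. Then
$\Sigma_\lambda\subset\PP^N$ is empty or of pure codimension $k$, and it
is nonempty if $m\le d^2$. Moreover:
\begin{itemize}
\item[(i)] if $k\le2d$, then $\deg\Sigma_\lambda=T_\lambda(d)$;
\item[(ii)] if $k=2d+1$, then
\[
\deg\Sigma_\lambda=T_\lambda(d)
-(-1)^r\,\frac{r!\,\mu_1\cdots\mu_r}{|\Aut\lambda|}\binom{(d+1)^2}2 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{main} we have $T_\lambda(d)=T_\lambda$. By Lemma
\ref{CB} we may apply Proposition \ref{enum}, which gives the
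codimension.

For $d\ge2$, the vector field $(v-u^d)\partial_u+v^d\partial_v$ defines
a foliation of degree $d$ with isolated singularities, one of which is
curvilinear of length $d^2$. If $m\le d^2$, its singular scheme lies in
the closure of the stratum of type $\lambda$ in $S^{[n]}$. The inverse
image of this closure is therefore nonempty, and has codimension at most
$k$. By Lemma \ref{weight} its general member has weight at most $k$,
and so lies in $\Sigma_\lambda$.

A section vanishing along a curve of degree $j$ is the product of a form
of degree $j$ and a foliation of degree $d-j$. Such sections have
codimension at least $j(4d+5-3j)/2$. This number is $2d+1$ for $j=1$.
For $2\le j\le d$ it exceeds $2d+1$, being concave in $j$ with end
values $4d-1$ and $d(d+5)/2$. Proposition \ref{enum}\,(iii) now proves
(i).

Let $k=2d+1$. The sections vanishing on a line form the birational image
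of $\check\PP^2\times\PP^{d^2+2d-1}$ under the multiplication map, a
variety of codimension $k$ and degree $\binom{(d+1)^2}2$. A general
$\PP^k$ meets it transversally at general points, and contains no other
section with infinitely many zeros. In view of \eqref{top} and
Proposition \ref{enum}\,(ii), it remains to find the contribution to
$T_\lambda$ of one such point $\omega_0=f\omega'$.

Let $\ell$ be the line $f=0$. The zeros of $\omega'$ are simple and lie
off $\ell$. Away from them we have an exact sequence
\[
0\to\OO(1)\xrightarrow{\ \omega'\ }E
\xrightarrow{\ \wedge\omega'\ }\OO(2d)\to0 .
\]
Every connected component of a scheme $\xi\in X_\lambda$ has length at
least two. So the zeros of $\ev$ over $\omega_0$ form the set
$\Gamma=X_\lambda\cap\ell^{[m]}$ of divisors $\sum\mu_ip_i$ on $\ell$.

Parameterize $\PP^k$ near $\omega_0$ by
$\omega_0+\sum_{i=1}^kt_i\omega_i$. The kernel of
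$\wedge\omega':V\to H^0(\OO_\ell(2d))$ consists of the sections
$f'\omega'+f\omega''$. This is the tangent space at $\omega_0$ to the
cone of sections vanishing on a line. By transversality,
$\omega_1,\dots,\omega_k$ map to a basis of $H^0(\OO_\ell(2d))$. Since
$m=2d+1+r$, on $\ell^{[m]}=\PP^m$ we have the exact sequence
\[
0\to H^0(\OO_\ell(2d))\otimes\OO\to\OO(2d)^{[m]}\to
H^1(\OO_\ell(2d-m))\otimes\OO(-1)\to0,
\]
whose last term is $\OO(-1)^{\oplus r}$.

The image of $\ev$ in $\OO(2d)^{[m]}$ is
$\sum t_i\,\omega_i\wedge\omega'$. Near $\{\omega_0\}\times\ell^{[m]}$
it therefore cuts out the scheme $t=0$. On that scheme $\ev$ is the
section $f$ of $\OO(1)^{[m]}$, which cuts out $\ell^{[m]}$. Hence, in
this neighborhood, the zero scheme of $\ev$ in $\PP^k\times S^{[m]}$ is
the smooth variety $\{\omega_0\}\times\ell^{[m]}$, with excess bundle
$\OO(-1)^{\oplus r}$. By the excess intersection formula
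\cite[Thm.~6.3]{Fu}, the contribution we seek is the degree of
\[
c_r(\OO(-1)^{\oplus r})\cap\bigl([X_\lambda]\cdot[\ell^{[m]}]\bigr).
\]

Take affine coordinates in which $\ell$ is $v=0$. Near a general point
of $\Gamma$, the variety $X_\lambda$ is parameterized by the ideals
$((u-p_i)^{\mu_i},v-g_i(u))$ with $\deg g_i<\mu_i$, and $\ell^{[m]}$ is
cut out by $g_1=\dots=g_r=0$. So
$[X_\lambda]\cdot[\ell^{[m]}]=[\Gamma]$. The map
$\ell^r\to\Gamma\subset\PP^m$ has degree $|\Aut\lambda|$ and is given by
forms of multidegree $(\mu_1,\dots,\mu_r)$. Thus
$\deg\Gamma=r!\,\mu_1\cdots\mu_r/|\Aut\lambda|$, and the contribution is
$(-1)^r\deg\Gamma$. This proves (ii).
\end{proof}

We spell out the two extreme cases.

\begin{corollary}\label{cor}
{\rm(i)} For $\delta\le2d$, the locus of foliations of degree $d$ with
$\delta$ double singular points has degree
\[
2^\delta\,[q^\delta]\ (1-q)^{10}(1+q)^{11}
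(1-q+q^2)^{N-\delta}(1-4q+q^2)^{2\delta-n-1}.
\]
{\rm(ii)} For $2\le\mu\le2d+1$, the locus of foliations of degree $d$
with a singular point of Milnor number $\mu$, the others being simple,
has degree
\[
\frac\mu2\binom{2\mu}\mu
\left(d^2+4d+7+\frac{(\mu-1)(7\mu-8)}{4\mu-2}\right)
-3\mu\,4^{\mu-1}(d+2).
\]
\end{corollary}

\begin{proof}
Assertion (i) follows from Corollary \ref{double} by Lagrange inversion,
since
\[
\frac{d\log x}{d\log q}=\frac{(1-q)(1+q)^3}{(1-q+q^2)(1-4q+q^2)} .
\]
For (ii), put $b=\frac\mu2\binom{2\mu}\mu$. Summing over $i\ge1$, we
have
\[
\sum i\tbinom{2\mu}{\mu+i}=b,\qquad
\sum(-1)^{i-1}i\tbinom{2\mu}{\mu+i}=\frac b{2\mu-1},\qquad
\sum_{i\text{ odd}}\tbinom{2\mu}{\mu+i}=4^{\mu-1}.
\]
So the coefficients of $x_\mu$ in $R$, $\sigma(1)$, $\sigma(-1)$, $G$
and $H$ are, respectively, $-b$, $(\mu-1)b$,
$-\frac{\mu-1}{2\mu-1}b$, $\mu4^{\mu-1}-b$ and $0$. Substitute these in
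Theorem \ref{plane}.
\end{proof}

\topic{Examples}
In codimension at most three the polynomials are
\begin{align*}
T_{(2)}&=6d^2, & T_{(2,2)}&=18d(d-1)^2(d+2),\\
T_{(3)}&=30d^2-24d, & T_{(2,3)}&=36(5d^4-4d^3-20d^2+26d-5),\\
T_{(4)}&=140d^2-208d+44, &
T_{(2,2,2)}&=36d^6-324d^4+216d^3+720d^2-848d+152.
\end{align*}
A foliation of degree one has only three singular points. Accordingly
$T_{(2,2)}(1)=0$, and the values $-24$, $72$, $-48$ of $T_{(4)}$,
$T_{(2,3)}$, $T_{(2,2,2)}$ at $d=1$ are cancelled exactly by the
correction in \ref{plane}\,(ii). For $d=2$ the numbers $T_{2^\delta}$,
$\delta=1,\dots,5$, are
\[
24,\quad144,\quad184,\quad0,\quad-1152=(-2)^5\tbinom92 .
\]
The last two values agree with the fact that seven points cannot form
four pairs.

\section{Concluding remarks}

If only finitely many $x_j$ are kept, the generating function is
algebraic. Indeed, $R$ is then algebraic and $\sigma$ is a Laurent
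polynomial. For small values of the $x_j$ it factors as
$G\prod_i(1+q_iz)(1+q_iz^{-1})$ with $|q_i|<1$, and
$H=\prod_{i,j}(1-q_iq_j)^{-1}$. This contrasts with the quasimodular
forms that govern nodal curves \cite{Go}.

The recursion \eqref{rec} has a combinatorial reading. For $K=b$ and
$e=-(1+b)$ it is, after a change of variables, the recursion for
$b$-weighted bipartite maps on possibly nonorientable surfaces
\cite[Appendix A]{BCD}. A singular point of Milnor number $\mu$
corresponds to a face with $2\mu$ sides, so double points correspond to
quadrangulations. Only the maps on the sphere, the projective plane, the
torus and the Klein bottle survive integration over $S$.

As an independent check on an arbitrary surface, the coefficients of
$x_2$, $x_3$, $x_4$ and $x_2^2$ in the logarithm of \eqref{formula}
agree with the degree two parts of the corresponding entries in the rank
two table of \cite{BN}, multiplied by the Nakajima constants
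$\prod_i(-1)^{\mu_i-1}\mu_i$.

We have not determined the degrees in the plane for $k\ge2d+2$. Lemma
\ref{CB} and Proposition \ref{enum} show that, for $k\le3d-1$, the
difference $T_\lambda(d)-\deg\Sigma_\lambda$ still comes entirely from
the foliations singular along a line. Beyond that range, curves of
higher degree eventually contribute as well.

\section{\textsc{maple} script}

The following lines transcribe the series of Theorem \ref{plane} up to
codimension $k$. Neither the proofs nor the examples depend on them.

{\small
\begin{verbatim}
k:=3: tr:=f->convert(taylor(f,t,k+1),polynom):
X:=j->`if`(j=1,1,x[j]*t^(j-1)): R:=1:
to k do R:=tr(1-add(j*binomial(2*j-1,j)*X(j)*R^j,j=2..k+1)) od:
U:=i->add(j*binomial(2*j,j+i)*X(j)*R^j,j=i..k+1):
L:=expand(tr(log(add(U(i)*add(z^(i-1-2*a),a=0..i-1),i=1..k+1)))):
F:=-(d^2+d+1)*tr(log(R))+9/4*subs(z=-1,L)+7/4*subs(z=1,L)
   -3*(d+2)*coeff(L,z,0)-9/2*add(j*coeff(L,z,j)^2,j=1..k):
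Z:=expand(subs(t=1,tr(exp(F)))):
collect(Z,[seq(x[j],j=2..k+1)],distributed,factor);
\end{verbatim}
}

\end{document}
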